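\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Plane cubics over very large subrings of $\Q$]{Hilbert's Tenth Problem for plane cubics over very large subrings of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a recursive subring of $\Q$ in which only $O(\log X)$ of the primes up to $X$ are not invertible, and over which Hilbert's Tenth Problem has a negative answer already for a family of equations $y^2=g(x)$ with $g$ cubic. Neither the number of unknowns nor the degree can be lowered. For this family, the bound $O(\log X)$ cannot be replaced by $o(\log\log X)$.
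\end{abstract}

\maketitle

%****************************************************************************
\section{Introduction}

Hilbert's Tenth Problem over a ring $R\subseteq\Q$ asks for an algorithm that tells whether a given polynomial with integer coefficients has a zero with coordinates in $R$. For $R=\Z$ there is none, by the work of Davis, Putnam, Robinson and Matijasevi\v{c}~\cite{DPR,Mat}. Every subring of $\Q$ is $\Z[S^{-1}]$ for a set of primes $S$. The interesting case is the one in which $S$ is recursive, since otherwise even the equations $px=1$ cannot be decided.

Poonen~\cite[Theorem~1.3]{Poo} found disjoint recursive sets of primes $T_1$ and $T_2$ of natural density $0$ with the following property. If $S\supseteq T_1$ and $S\cap T_2=\emptyset$, then over $\Z[S^{-1}]$
\begin{enumerate}
\item[(P1)] some affine curve has an infinite set of points that is closed and discrete in the real topology,
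\item[(P2)] the positive integers have a diophantine model, and
\item[(P3)] Hilbert's Tenth Problem has a negative answer.
\end{enumerate}
His method was extended to number fields and to complementary sets of primes in~\cite{PS,EE,EES}. In 2026, OpenAI~\cite{OAI} announced a negative answer over $\Q$ itself, and soon afterwards $\Z$ was shown to be diophantine over $\Q$; see Bhargava and Burungale~\cite{BB}, Sun~\cite{Sun26}, and the references in~\cite{BB}. It follows that (P2) and (P3) hold for every $S$.

These results leave open how simple the undecidable equations can be. Over $\Q$ they can be taken to have degree $4$ and many unknowns~\cite{BB}, or $17$ unknowns and large degree~\cite{Sun17}. The most economical definitions of $\Z$ in $\Q$ use $10$ unknowns; see~\cite{PN}. None of the works above treats curves, or equations of degree $3$. For cubic equations the problem is open over $\Z$~\cite{GR} and, as far as we know, over $\Q$.

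We strengthen (P3) in three respects at once. The equations have two unknowns, they have degree $3$, and the set $T_2$ has logarithmic size. For a set of primes $T$, write $\pi(T;X)=\#\{p\in T:p\le X\}$.

\begin{theorem}
\label{main}
There are disjoint recursive sets of primes $T_1$ and $T_2$ with
\[
\pi(T_1;X)=O(X^{1/2})\qquad\text{and}\qquad \pi(T_2;X)\le(1+o(1))\,\frac{\log X}{\log 4}
\]
that have the following property. If $S\supseteq T_1$ and $S\cap T_2=\emptyset$, then no algorithm decides, given a prime $q$ and an integer $a$, whether
\begin{equation}
\label{family}
y^2=(qx+a)^3-2(qx+a)
\end{equation}
has a solution with $x,y\in\Z[S^{-1}]$. In fact, the halting problem reduces to this question by a computable map that does not depend on $S$.
\end{theorem}

For $S$ the complement of $T_2$, this gives the ring described in the abstract. The next theorem shows that two unknowns and degree $3$ are best possible, even if one asks only that $T_2$ have density $0$.

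\begin{theorem}
\label{quadratic}
Let $S$ be a recursive set of primes of natural density $1$. Then solvability over $\Z[S^{-1}]$ is decidable for equations in one unknown, and for equations of degree at most $2$ in any number of unknowns.
\end{theorem}

Unlike (P3), Theorem~\ref{main} does not extend to all $S$. For finite $S$, Baker's method decides~\eqref{family}; see~\cite[Chapter~8]{Serre}. At the other extreme, we show that $T_2$ cannot be too sparse.

\begin{definition}
A point of $\Q^n$ is \emph{integral at} a set of primes $\Sigma$ if no prime of $\Sigma$ divides the denominator of one of its coordinates. The \emph{points at infinity} of a closed curve $C\subseteq\Aff^n_\Q$ are the $\Qbar$-points that one adds to the normalization of $C$ to obtain a smooth projective curve.
\end{definition}

\begin{theorem}
\label{sparse}
Let $T$ be the set of primes outside $S$, and put
\[
\delta=\liminf_{X\to\infty}\frac{\pi(T;X)}{\log\log X}.
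\]
Let $C\subseteq\Aff^n_\Q$ be a closed curve with at most $d$ points at infinity, where $d\ge1$.
\begin{enumerate}
\item[(a)] Suppose $\delta<1/(2\log(d+1))$. If for each finite $\Sigma\subseteq T$ there is a point of $C(\Q)$ integral at $\Sigma$, then $C$ has a point with coordinates in $\Z[S^{-1}]$.
\item[(b)] Suppose $\delta<1/(4\log(d+1))$. Then the points of $C$ with coordinates in $\Z[S^{-1}]$ do not form an infinite discrete subset of $\R^n$. In particular, \textup{(P1)} fails whenever $\delta=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{decidable}
Let $S$ be recursive, and let $\delta$ be as above.
\begin{enumerate}
\item[(a)] If $\delta<1/\log4$, then solvability of~\eqref{family} over $\Z[S^{-1}]$ is decidable.
\item[(b)] Assume that ranks of elliptic curves over $\Q$ are computable, as they are if Tate--Shafarevich groups are finite. If $\delta<1/\log16$, then solvability over $\Z[S^{-1}]$ is decidable for all cubic equations in two unknowns.
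\end{enumerate}
\end{corollary}

\begin{remark}
We do not close the gap between $\log X$ and $\log\log X$. Section~\ref{gap} shows that if certain denominators have prime factors of the expected size, then our set $T_2$ attains the bound in Corollary~\ref{decidable}(a), including the constant. It also shows that even $o(\log X)$ would require a superpolynomial lower bound for such prime factors.
\end{remark}

From Poonen we take the use of an elliptic curve of rank $1$, and the idea of excluding an unwanted point by leaving uninverted the largest new prime in its denominator. He works with the multiples $nP$ of a generator, which costs one prime of $T_2$ for almost every prime $n$. We work with the points $nP+\tau$, where $\tau$ has order $2$. A single prime then excludes all $n$ with a given $2$-adic valuation. This is an elliptic version of the covering by factors of Fermat numbers used by Sierpi\'nski~\cite{Sie}. One prime for each valuation excludes every $n\ne0$, while finitely many of these primes never do. So whenever a Turing machine halts, there is still a high valuation available at which we can admit a point in the residue class assigned to that machine.

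%****************************************************************************
\section{Elliptic curve setup}

Let $E$ be the elliptic curve $y^2=x^3-2x$ over $\Q$, and let $E'$ be the affine curve over $\Z$ with the same equation. The curve $E$ has good reduction at every odd prime. By~\cite[X.6.1]{AEC}, the torsion subgroup of $E(\Q)$ is $\{O,\tau\}$ with $\tau=(0,0)$, and the rank is at most $1$. Since $(2,2)\in E(\Q)$, the rank is exactly $1$. Fix $P$ with $E(\Q)=\Z P\oplus\{O,\tau\}$, and put
\[
Q_n=nP+\tau\qquad(n\in\Z).
\]

For an odd prime $p$, we write $Q\equiv Q'\pmod p$ if $Q$ and $Q'$ have the same image in $E(\F_p)$. If $Q\ne O$, then the denominators of $x(Q)$ and $y(Q)$ have the same prime factors, and the odd ones are the $p$ with $Q\equiv O\pmod p$. The $p$-adic valuation is denoted by $v_p$.

%****************************************************************************
\section{Denominators of the points $Q_n$}

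Let $d_n$ be the odd part of the denominator of $x(Q_n)$. For an odd prime $p$, let $\nu_p$ be the least $n>0$ with $nP\equiv\tau\pmod p$, and put $\nu_p=\infty$ if there is none.

\begin{lemma}
\label{denominators}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] If $\nu_p<\infty$, then $P$ has order $2\nu_p$ modulo $p$. For $n\in\Z$, we have $p\mid d_n$ if and only if $\nu_p<\infty$ and $n$ is an odd multiple of $\nu_p$.
\item[(b)] If $p\mid d_n$ and $\ell$ is an odd prime, then $v_p(d_{\ell n})=v_p(\ell^2d_n)$.
\item[(c)] There is $c>0$ such that $\log d_n=(c+o(1))n^2$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $p\mid d_n$ if and only if $nP\equiv\tau\pmod p$. The point $\tau$ has order $2$ modulo $p$. If it lies in the cyclic group generated by $P$ modulo $p$, it is the only element of order $2$ in that group. Both assertions follow.

(b) Since $\ell$ is odd, $Q_{\ell n}=\ell Q_n$. Since $p$ is odd, the formal logarithm is an isomorphism from the kernel of reduction in $E(\Q_p)$ to $p\Z_p$, and $v_p(x(Q))=-2v_p(\log Q)$ for nonzero $Q$ in this kernel~\cite[IV.6.4, VII.2.2]{AEC}. Apply this to $Q_n$ and $\ell Q_n$.

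(c) The theory of the canonical height gives $h(x(Q_n))=cn^2+O(1)$ with $c>0$, where $h$ is the logarithmic height. The difference $h(x(Q_n))-\log d_n$ is the contribution of the places $2$ and $\infty$. It is $o(n^2)$ by Siegel's theorem~\cite[IX.3.1]{AEC}.
\end{proof}

For $N\ge1$, let $S_N$ be the set of odd primes $p$ with $\nu_p=N$. Its elements divide $d_N$, so $S_N$ is finite and can be computed from $N$. The next proof follows~\cite[Lemma~9]{Sil} and~\cite[Lemma~3.4]{Poo}.

\begin{lemma}
\label{primitive}
There is an integer $k_0\ge2$ such that $S_N\ne\emptyset$ whenever $N=2^k\ell^j$ with $k\ge k_0$, $j\ge0$, and $\ell$ an odd prime.
\end{lemma}

\begin{proof}
Choose $k_0\ge 2$ so that $cn^2\ge1$ and $cn^2/2\le\log d_n\le2cn^2$ for all $n\ge2^{k_0}$. If $j=0$, then $d_N>1$, and every prime factor of $d_N$ lies in $S_N$ by Lemma~\ref{denominators}(a).

Suppose that $j\ge1$ and $S_N=\emptyset$, and put $n=N/\ell$. Every prime $p\mid d_N$ has $\nu_p=2^k\ell^{j'}$ with $j'<j$, and hence divides $d_n$. By Lemma~\ref{denominators}(b), $d_N\mid\ell^2d_n$. Taking logarithms gives $(\ell^2/2-2)\,cn^2\le2\log\ell$, which is false for $\ell\ge3$.
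\end{proof}

For $N$ as in Lemma~\ref{primitive}, let $p_N=\max S_N$. The complex multiplication on $E$ makes the primes of $S_N$ large and scarce.

\begin{lemma}
\label{CM}
Let $N\ge1$, and suppose that $k=v_2(N)$ is at least $2$.
\begin{enumerate}
\item[(a)] Every $p\in S_N$ satisfies $p\ge4^k$.
\item[(b)] If $N=2^km$, where $m$ is $1$ or an odd prime, then $\pi(S_N;X)=O(X/(4^km))$, with an absolute implied constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in S_N$. Then $\tau\in2E(\F_p)$, and the duplication formula $x(2Q)=(x^2+2)^2/(4y^2)$ for $Q=(x,y)$ shows that $-2$ is a square modulo $p$. Also $2^{k+1}$ divides $\#E(\F_p)$. If $p\equiv3\pmod4$, then $\#E(\F_p)=p+1$, so $p\equiv7\pmod8$ and $-2$ is not a square. Hence $p\equiv1\pmod4$.

Thus $\Z[i]$ acts on $E$ over $\F_p$, and the Frobenius endomorphism is an element $\phi\in\Z[i]$ with $|\phi|^2=p$. The element $\alpha=\phi-1$ kills $E(\F_p)$, and
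\[
0<|\alpha|^2=\#E(\F_p)\le2p+1.
\]
The group $E(\F_p)$ has a point of order $2^{k+1}$. Its annihilator in $\Z[i]$ contains $2^{k+1}$ but not $2^k$, so it is generated by $(1+i)^j$ for some $j\ge2k+1$. Therefore $(1+i)^{2k+1}\mid\alpha$. This gives $2\cdot4^k\le2p+1$, and (a) follows.

If $m$ is an odd prime dividing $N$, then $m$ divides $|\alpha|^2$, so $\alpha$ is also divisible by a Gaussian prime above $m$. So in (b), $\alpha$ is a nonzero element of one of at most two fixed ideals of norm at least $4^km$. Such an ideal has $O(X/(4^km))$ nonzero elements of norm at most $3X$. Since $\alpha$ determines $p=|\alpha+1|^2$, we obtain (b).
\end{proof}

\begin{remark}
The integers $d_{2^k}$ are analogues of the Fermat numbers. A closely related sequence is studied in~\cite{BDKRW}.
\end{remark}

%****************************************************************************
\section{Definition of $T_1$ and $T_2$}

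Let $L$ be the set of primes $\ell\ge k_0+3$. Define $W\subseteq L$ by putting the $e$th element of $L$ into $W$ if and only if the $e$th Turing machine halts. Fix a computable enumeration $\ell_1,\ell_2,\dots$ of $W$; it is not in increasing order. For $i\ge1$, let $k_i$ be the least multiple of $\ell_i-1$ with $k_i\ge2k_{i-1}$. The sequence $(k_i)$ is computable and strictly increasing, and $\ell_i\le k_i+1$.

We want $Q_n$ to be an integral point for $n=2^{k_i}\ell_i$. The primes that must be inverted for this have $\nu_p$ in
\[
A=\{\,2^{k_i}:i\ge1\,\}\cup\{\,2^{k_i}\ell_i:i\ge1\,\}.
\]
The primes that must not be inverted are indexed by $B=B^a\cup B^b\cup B^c$, where
\begin{align*}
B^a&=\{\,2^k: k\ge k_0,\ k\notin\{k_1,k_2,\dots\}\,\},\\
B^b&=\{\,2^{k_i}\ell: i\ge1,\ \ell\in L,\ \ell\le k_i+1,\ \ell\ne\ell_i\,\},\\
B^c&=\{\,2^{\ell-2}\ell^2:\ell\in L\,\}.
\end{align*}
The set $B^a$ rules out the large values of $v_2(n)$ other than the $k_i$. The set $B^b$ reserves the value $k_i$ for the prime $\ell_i$. The set $B^c$ supplies the moduli $q$ in~\eqref{family}. Lemma~\ref{primitive} applies to every $N\in B$, so we may define
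\[
T_1=\{2\}\cup\bigcup_{N\in A}S_N,\qquad T_2=\{\,p_N:N\in B\,\}.
\]

%****************************************************************************
\section{Properties of $T_1$ and $T_2$}

\begin{proposition}
\label{recursive}
The sets $T_1$ and $T_2$ are disjoint and recursive.
\end{proposition}

\begin{proof}
Comparing $2$-adic valuations and odd parts shows that $A\cap B=\emptyset$. Since the sets $S_N$ are pairwise disjoint and do not contain $2$, we get $T_1\cap T_2=\emptyset$.

To test whether $N$ lies in $A$ or in $B$, one needs only the finitely many pairs $(k_i,\ell_i)$ with $k_i\le v_2(N)$, and these can be listed. For an odd prime $p$, one finds $\nu_p$ by computing in $E(\F_p)$. Then $p\in T_1$ if and only if $\nu_p\in A$, while $p\in T_2$ if and only if $\nu_p\in B$ and $p=\max S_{\nu_p}$.
\end{proof}

\begin{proposition}
\label{T2}
We have $\pi(T_2;X)\le(1+o(1))\log X/\log4$.
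\end{proposition}

\begin{proof}
Let $\pi(t)$ be the number of primes up to $t$. Since $\pi(t)=o(t)$ and $\sum_{k_i\le K}k_i\le2K$, we have
\begin{equation}
\label{countB}
\#\{N\in B:v_2(N)\le K\}\le K+\sum_{k_i\le K}\pi(k_i+1)+\pi(K+2)=(1+o(1))K
\end{equation}
as $K\to\infty$. By Lemma~\ref{CM}(a), $p_N\le X$ implies $v_2(N)\le\log X/\log4$.
\end{proof}

\begin{proposition}
\label{T1}
We have $\pi(T_1;X)=O(X^{1/2})$.
\end{proposition}

\begin{proof}
Let $N=2^{k_i}m\in A$, where $m\in\{1,\ell_i\}$, and put $M=4^{k_i}m$. The primes of $S_N$ divide $d_N$ and are at least $4^{k_i}$. Hence $\#S_N=O(N^2/k_i)$ by Lemma~\ref{denominators}(c), and this is $O(M)$ because $m\le k_i+1$. Together with Lemma~\ref{CM}(b), this gives
\[
\pi(S_N;X)=O(\min\{M,X/M\}).
\]
In each of the sequences $(4^{k_i})$ and $(4^{k_i}\ell_i)$, every term is at least twice the preceding one, because $4^{k_{i+1}}\ge4^{2k_i}\ge2\cdot4^{k_i}\ell_i$. So the sum of $\min\{M,X/M\}$ over either sequence is $O(X^{1/2})$.
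\end{proof}

%****************************************************************************
\section{Proof of Theorem~\ref{main}}

Let $S\supseteq T_1$ be disjoint from $T_2$, and put $R=\Z[S^{-1}]$. Given $\ell\in L$, put
\[
N=2^{\ell-2}\ell^2,\qquad q=p_N\in T_2,\qquad m=2^{\ell-1}\ell .
\]
Modulo $q$, the point $P$ has order $2N$, and $\tau\equiv NP$. Since $N\nmid m$, the prime $q$ does not divide $d_m$. Let $a$ be the integer with $0\le a<q$ and $a\equiv x(Q_m)\pmod q$. The pair $(q,a)$ is computable from $\ell$ and does not depend on $S$. In view of Propositions~\ref{recursive}--\ref{T1} and the definition of $W$, the following statement completes the proof.

\begin{proposition}
For this pair $(q,a)$, equation~\eqref{family} has a solution in $R$ if and only if $\ell\in W$.
\end{proposition}

\begin{proof}
Since $q\notin S$, solutions of~\eqref{family} in $R$ correspond to points $Q\in E'(R)$ with $x(Q)\equiv a\pmod q$, that is, with $Q\equiv\pm Q_m\pmod q$.

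Suppose that $\ell=\ell_i$, and put $n=2^{k_i}\ell$. By Lemma~\ref{denominators}(a), every prime $p\mid d_n$ has $\nu_p\in\{2^{k_i},2^{k_i}\ell_i\}$, and so lies in $T_1$. Also $2\in T_1$. Hence $Q_n\in E'(R)$. Since $k_i$ is a positive multiple of $\ell-1$, Fermat's little theorem shows that
\[
n-m=2^{\ell-1}\ell\,\bigl(2^{k_i-(\ell-1)}-1\bigr)
\]
is divisible by $2^{\ell-1}\ell^2=2N$. Thus $Q_n\equiv Q_m\pmod q$, and~\eqref{family} has a solution.

Conversely, suppose that $Q\in E'(R)$ and $Q\equiv\pm Q_m\pmod q$. Replacing $Q$ by $-Q$ if necessary, we may assume that the sign is $+$.

If $Q=nP$ for some $n$, then $n\equiv m+N\pmod{2N}$. So $n$ is divisible by $2^{\ell-2}$, and hence by $2^{k_0+1}$. Now $2^{k_0}\in B^a$, and $P$ has order $2^{k_0+1}$ modulo the prime $p_{2^{k_0}}\in T_2$. Thus $Q$ reduces to $O$ modulo a prime outside $S$, which contradicts $Q\in E'(R)$.

Therefore $Q=Q_n$ for some $n$, and $n\equiv2^{\ell-1}\ell\pmod{2^{\ell-1}\ell^2}$. It follows that $n\ne0$, that $\ell\mid n$, and that $k=v_2(n)$ is at least $\ell-1$. So $n$ is an odd multiple both of $2^k$ and of $2^k\ell$. Neither of these two numbers lies in $B$, since otherwise a prime of $T_2$ would divide $d_n$ by Lemma~\ref{denominators}(a). From $2^k\notin B^a$ we get $k=k_i$ for some $i\ge1$. From $2^{k_i}\ell\notin B^b$ and $\ell\le k_i+1$ we get $\ell=\ell_i\in W$.
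\end{proof}

%****************************************************************************
\section{Proof of Theorem~\ref{quadratic}}

Let $S$ be recursive of natural density $1$, and put $R=\Z[S^{-1}]$. An equation in one unknown is decided by listing its rational roots. A system of linear equations is decided by means of the Smith normal form. For quadrics we need a lemma.

\begin{lemma}
\label{binary}
Every primitive integral binary quadratic form $g$ takes a value on $\Z^2$ that is a unit of $R$.
\end{lemma}

\begin{proof}
If the discriminant is not a square, then $g$ or $-g$ represents a set of primes of positive density, by the Chebotarev Density Theorem for the associated ring class field. One of these primes lies in $S$. Otherwise a unimodular change of variables gives $g(s,t)=s(as+bt)$ with $\gcd(a,b)=1$. Take $s=1$. If $b=0$, the value is $\pm1$. If $b\ne0$, Dirichlet's theorem gives $t$ with $a+bt\in S$.
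\end{proof}

Let $f\in\Z[x_1,\dots,x_n]$ have degree $2$. If $f$ is reducible over $\Qbar$, or has no nonsingular rational zero, then its rational zeros form a union of at most two affine subspaces, and we are in the linear case. These possibilities can be recognized effectively, using the Hasse--Minkowski theorem. So assume that $f$ is absolutely irreducible, and find a nonsingular rational zero $z$. After scaling $f$, we have
\[
f(z+u)=\lambda(u)+\psi(u),
\]
where $\lambda$ is a nonzero linear form and $\psi$ is a nonzero quadratic form, both with integer coefficients. Let $\Sigma$ be the finite set of primes outside $S$ that divide the denominator of a coordinate of $z$ or divide all coefficients of $\psi$.

We claim that if $f$ has a zero in $\Z_p^n$ for each $p\in\Sigma$, then it has a zero in $R^n$. The converse is clear, and solvability over $\Z_p$ is decidable~\cite{AK}, so the claim implies the theorem.

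For $\psi(v)\ne0$, put $\Phi(v)=z-\lambda(v)v/\psi(v)$. This is a zero of $f$, and it is unchanged when $v$ is scaled. Every zero $z+u$ with $\lambda(u)\ne0$ equals $\Phi(u)$. Such zeros are dense among the zeros in $\Q_p^n$. Near a nonsingular zero this follows from irreducibility and the implicit function theorem, and a singular zero is a limit of nonsingular zeros on the line joining it to $z$. By weak approximation, there is therefore $v_0\in\Z^n$ with $\psi(v_0)\ne0$ such that $\Phi(v_0)$ is integral at $\Sigma$.

Choose a positive integer $M$, composed of primes of $\Sigma$, such that
\[
v_p(M)>v_p(\psi(v_0))\quad\text{and}\quad\Phi(v_0+M\Z_p^n)\subseteq\Z_p^n\qquad\text{for all }p\in\Sigma .
\]
By the Chinese Remainder Theorem, choose $w\in\Z^n$ such that no prime outside $S\cup\Sigma$ divides both $\psi(v_0)$ and $\psi(w)$. Write $\psi(sv_0+tMw)=\gamma\,g(s,t)$ with $\gamma\in\Z$ and $g$ primitive. Then $\gamma$ has no prime factor outside $S\cup\Sigma$. Modulo each $p\in\Sigma$, the form $g$ is a nonzero multiple of $s^2$.

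By Lemma~\ref{binary}, choose $s,t\in\Z$ with $g(s,t)\in R^\times$, and put $v=sv_0+tMw$. For $p\in\Sigma$ we have $p\nmid s$, so $\Phi(v)=\Phi(v/s)\in\Z_p^n$. For $p\notin S\cup\Sigma$ we have $p\nmid\psi(v)$, so again $\Phi(v)\in\Z_p^n$. Thus $\Phi(v)\in R^n$, which proves the claim.

%****************************************************************************
\section{Integral points of small height}
\label{small}

For $r=d=1$, the following lemma is a theorem of Crittenden and Vanden Eynden~\cite{CVE}. The use of roots of unity to prove it is also known; see~\cite{BBMST}.

\begin{lemma}
\label{covering}
For $1\le j\le k$, let $Z_j$ be a union of at most $d$ cosets of a subgroup $\Lambda_j$ of finite index in $\Z^r$. Put $H=(d+1)^k$. If the sets $Z_j$ do not cover $\Z^r$, then they do not cover $\{1,\dots,H\}^r$.
\end{lemma}

\begin{proof}
First let $r=1$. Let $\zeta_j$ be a root of unity of order $[\Z:\Lambda_j]$, and put
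\[
u(n)=\prod_{j=1}^k\ \prod_{b\in Z_j/\Lambda_j}(\zeta_j^n-\zeta_j^b).
\]
The zero set of $u$ is $\bigcup_j Z_j$. Expanding the product writes $u$ as a linear combination of at most $H$ functions $n\mapsto\xi^n$ with distinct nonzero $\xi$. If $u(1)=\dots=u(H)=0$, then a Vandermonde determinant shows that $u=0$.

For general $r$, start from an uncovered point. Each $Z_j$ meets a line parallel to a coordinate axis in at most $d$ residue classes to a single modulus. So the case $r=1$ lets us move the coordinates into $\{1,\dots,H\}$ one at a time, keeping the point uncovered.
\end{proof}

Let $C$ and $d$ be as in Theorem~\ref{sparse}, and let $\widetilde C$ be the smooth completion of the normalization of $C$. Call a component $Y$ of $\widetilde C$ \emph{rich} if $Y(\Q)$ is infinite. A rich component is geometrically integral, and it has genus $0$ or $1$ by Faltings' theorem~\cite{Fal}. All but finitely many points of $C(\Q)$ are images of rational points of rich components.

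We say that a point of $Y(\Q_p)$ is \emph{integral at $p$} if the map $Y\to\PP^n$ takes it into $\Z_p^n\subseteq\Aff^n(\Q_p)$. This condition is open and closed. The \emph{height} of a rational point of $C$, or of a point of $Y$ above it, will mean the largest logarithmic height of its $n$ coordinates.

\begin{lemma}
\label{cosets}
Let $Y$ be a rich component of genus $1$, with a chosen origin. There are a finite set of primes $\Sigma_0$ and a subgroup $\Gamma\simeq\Z^r$ of finite index in $Y(\Q)$ with the following properties.
\begin{enumerate}
\item[(a)] For $p\in\Sigma_0$, integrality at $p$ depends only on the coset modulo $\Gamma$.
\item[(b)] For $p\notin\Sigma_0$, the points of $Y(\Q)$ that are not integral at $p$ form at most $d$ cosets of a subgroup of finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from a finite set $\Sigma_0$, the map $Y\to\PP^n$ extends to a smooth proper model of $Y$ on which the preimage of the hyperplane at infinity is the closure of the points at infinity. For $p\notin\Sigma_0$, this closure has at most $d$ points over $\F_p$. So (b) holds, the subgroup being the kernel of reduction. For $p\in\Sigma_0$, the integral points form an open and closed subset of the profinite group $Y(\Q_p)$, hence a union of cosets of an open subgroup. By the Mordell--Weil theorem, we may choose $\Gamma$ inside all of these finitely many subgroups.
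\end{proof}

For a set of primes $T$, write $T_{\le X}=\{p\in T:p\le X\}$.

\begin{proposition}
\label{smallpoints}
Let $T$ be any set of primes. Suppose that for every $X$ there is a point of $C(\Q)$ integral at $T_{\le X}$. Then for all large $X$ there is such a point of height $O((d+1)^{2k})$, where $k=\pi(T;X)$ and the implied constant does not depend on $X$.
\end{proposition}

\begin{proof}
If a single point is integral at $T$, there is nothing to prove. Otherwise $T$ is infinite, and since the conditions become stronger as $X$ grows, some rich component $Y$ has rational points integral at $T_{\le X}$ for every $X$.

Suppose that $Y$ has genus $1$. Fix a basis of $\Gamma$ and representatives for $Y(\Q)/\Gamma$. Given $X$, take a coset containing a point integral at $T_{\le X}$, and identify it with $\Z^r$ using its representative. By Lemmas~\ref{covering} and~\ref{cosets}, it contains such a point with coordinates in $\{1,\dots,(d+1)^k\}$. Since the canonical height is a quadratic form, this point has height $O((d+1)^{2k})$.

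Suppose that $Y$ has genus $0$, so that $Y\simeq\PP^1$. Write the coordinate functions as quotients of elements of $\Z[t]$ by a common denominator $D(t)\in\Z[t]$, of degree $e$. Let $\Sigma_0$ be a finite nonempty subset of $T$ containing each $p\in T$ that is at most $e$ or divides all coefficients of $D$. By strong approximation, there are $t_0\in\Z[\Sigma_0^{-1}]$ and a positive integer $M$ composed of primes of $\Sigma_0$ such that all the points $t=t_0+Mj$ with $j\in\Z$ are integral at $\Sigma_0$.

For $p\in T\setminus\Sigma_0$, the value $D(t_0+Mj)$ is a $p$-adic unit unless $j$ lies in one of at most $e<p$ classes modulo $p$. By the Chinese Remainder Theorem, these classes for $p\le X$ do not cover $\Z$. Lemma~\ref{covering} gives an uncovered $j$ with $1\le j\le(e+1)^k$. The corresponding point has height $O(k+1)$, which is enough.
\end{proof}

%****************************************************************************
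\section{Proofs of Theorem~\ref{sparse} and Corollary~\ref{decidable}}

Throughout this section, $k=\pi(T;X)$. A point of height at most $\log X$ has denominators at most $X$. If it is integral at $T_{\le X}$, it is therefore integral at $T$.

\begin{proof}[Proof of Theorem~\ref{sparse}]
(a) The hypothesis on $\delta$ gives a sequence of values $X\to\infty$ along which $(d+1)^{2k}=o(\log X)$. For large $X$ in this sequence, the point given by Proposition~\ref{smallpoints} is integral at $T$.

(b) Now we let $X\to\infty$ along a sequence with $(d+1)^{4k}=o(\log X)$. Suppose that $C$ has infinitely many points integral at $T$. Then some rich component $Y$ has a rational point $Q$ integral at $T$. The map $Y\to\PP^n$ is continuous with finite fibers, so it suffices to find other such points arbitrarily close to $Q$ in $Y(\R)$. Fix a small $\epsilon>0$.

Suppose that $Y$ has genus $1$. Choose a nonzero $G\in\Gamma$ in the identity component of $Y(\R)$, and identify that component with $\R/\Z$. Put $H=(d+1)^k$. By Dirichlet's approximation theorem, there is an integer $b$ with $1\le b\le\lceil H/\epsilon\rceil$ such that $bG$ is within $\epsilon/H$ of the origin. The point $Q+jbG$ is integral at $T_{\le X}$ for $j=0$. By Lemmas~\ref{covering} and~\ref{cosets}, the same holds for some $j$ with $1\le j\le H$. This point differs from $Q$ and is within $\epsilon$ of it. Its height is $O_\epsilon(H^4)=o(\log X)$, so it is integral at $T$ once $X$ is large.

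Suppose that $Y$ has genus $0$. Choose the coordinate $t$ to vanish at $Q$, and choose the common denominator $D(t)$, of degree $e$, with $D(0)\ne0$. Let $\Sigma_0$ be the set of primes of $T$ dividing $D(0)$. Choose $M\ge1$, composed of primes of $\Sigma_0$, such that for $p\in\Sigma_0$ every point with $t\in M\Z_p$ is integral at $p$. Put $H=(e+1)^k$, and let $b$ be the least power of a fixed prime of $S$ that exceeds $MH/\epsilon$. For $p\in T\setminus\Sigma_0$, the value $D(Mj/b)$ is a $p$-adic unit for $j$ outside at most $e$ nonzero classes modulo $p$. Lemma~\ref{covering} gives $j$ with $1\le j\le H$ such that the point $t=Mj/b$ is integral at $T_{\le X}$. It satisfies $0<t<\epsilon$ and has height $O_\epsilon(k+1)=o(\log X)$, so we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{decidable}]
The curve~\eqref{family} has one point at infinity, and any plane cubic has at most three. So Theorem~\ref{sparse}(a) applies in both cases. Search in parallel for a solution in $\Z[S^{-1}]$, and for a finite $\Sigma\subseteq T$ at which no rational solution is integral. Exactly one of these exists. It remains to decide, for a given finite $\Sigma$, whether some rational solution is integral at $\Sigma$. We will use the decidability of the first-order theory of $\Q_p$~\cite{AK}.

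If the projective closure is not a smooth cubic, then all its geometric components have genus $0$. Using the Hasse--Minkowski theorem, we can parametrize the rich components and list the finitely many remaining rational points. On a rich component, weak approximation reduces the question to one over $\Q_p$ for each $p\in\Sigma$.

Suppose that the projective closure $Y$ is a smooth cubic. In case (a), $Y$ is explicitly isomorphic to $E$, so generators of $Y(\Q)$ are known. In case (b), we can compute the rank of the Jacobian $J$, and then generators of $J(\Q)$ by a search and a height bound. The image of $Y(\Q)$ under the classical $3$-covering map $Y\to J$ is empty or is a coset of $3J(\Q)$. By examining the fibers above coset representatives, we either find that $Y(\Q)$ is empty, or find a rational point and hence generators of $Y(\Q)$.

Given generators, search for $j\ge1$ such that, for each $p\in\Sigma$, the set of integral points of $Y(\Q_p)$ is stable under translation by $jY(\Q_p)$. Such a $j$ exists, as in the proof of Lemma~\ref{cosets}, and the condition is first-order. Finally, test representatives of $Y(\Q)/jY(\Q)$ for integrality at $\Sigma$.
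\end{proof}

%****************************************************************************
\section{The gap between $\log X$ and $\log\log X$}
\label{gap}

The integer $d_N$ has about a constant times $N^2$ digits. If it factors like a typical integer of that size, then $\log p_N\ge N^{2-o(1)}$. We cannot prove this. The last proposition shows that it would close the gap, and that some statement of this kind is needed even to narrow it.

\begin{proposition}\hfill
\begin{enumerate}
\item[(a)] If $\log p_N\ge N^{2-o(1)}$ as $N\to\infty$ in $B$, then
\[
\pi(T_2;X)=(1+o(1))\,\frac{\log\log X}{\log4},
\]
and the constant in Corollary~\ref{decidable}(a) is best possible.
\item[(b)] Suppose that solvability of~\eqref{family} is undecidable over $\Z[S^{-1}]$ for some recursive $S$ whose complement $T$ satisfies $\pi(T;X)=o(\log X)$. Then for every $\kappa>0$ there are infinitely many $Q\in E(\Q)$ such that the denominator of $x(Q)$ has a prime factor greater than $h(x(Q))^\kappa$.
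\end{enumerate}
\end{proposition}

\begin{proof}
(a) Under the hypothesis, $p_N\le X$ implies $4^{v_2(N)}\le N^2\le(\log X)^{1+o(1)}$. So~\eqref{countB} gives the upper bound. The lower bound follows from Theorem~\ref{main} and Corollary~\ref{decidable}(a), applied to the complement of $T_2$.

(b) The procedure in the proof of Corollary~\ref{decidable} must fail to terminate for some pair $(q,a)$. For this pair, \eqref{family} has rational solutions integral at $T_{\le X}$ for every $X$, but none integral at $T$. For large $X$, Proposition~\ref{smallpoints} gives one of height $O(4^{\pi(T;X)})=X^{o(1)}$, and one of its denominators must have a prime factor greater than $X$. Once $X>q$, that prime divides the denominator of $x(Q)$, where $Q$ is the corresponding point of $E(\Q)$. Now let $X\to\infty$.
\end{proof}

\begin{thebibliography}{BDKRW}

\bibitem[AK]{AK} J.~Ax and S.~Kochen, \emph{Diophantine problems over local fields II. A complete set of axioms for $p$-adic number theory}, Amer. J. Math. \textbf{87} (1965), 631--648.

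\bibitem[BB]{BB} M.~Bhargava and A.~Burungale, \emph{A Diophantine definition of $\Z$ in $\Q$}, arXiv:2611.16130.

\bibitem[BBMST]{BBMST} P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe, and M.~Tiba, \emph{Covering intervals with arithmetic progressions}, Acta Math. Hungar. \textbf{161} (2020), 197--200.

\bibitem[BDKRW]{BDKRW} S.~Binegar, R.~Dominick, M.~Kenney, J.~Rouse, and A.~Walsh, \emph{An elliptic curve analogue to the Fermat numbers}, arXiv:1708.03804.

\bibitem[CV]{CVE} R.~B. Crittenden and C.~L. Vanden Eynden, \emph{Any $n$ arithmetic progressions covering the first $2^n$ integers cover all integers}, Proc. Amer. Math. Soc. \textbf{24} (1970), 475--481.

\bibitem[DPR]{DPR} M.~Davis, H.~Putnam, and J.~Robinson, \emph{The decision problem for exponential diophantine equations}, Ann. of Math. (2) \textbf{74} (1961), 425--436.

\bibitem[EE]{EE} K.~Eisentr\"ager and G.~Everest, \emph{Descent on elliptic curves and Hilbert's tenth problem}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1951--1959.

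\bibitem[EES]{EES} K.~Eisentr\"ager, G.~Everest, and A.~Shlapentokh, \emph{Hilbert's tenth problem and Mazur's conjectures in complementary subrings of number fields}, Math. Res. Lett. \textbf{18} (2011), 1141--1162.

\bibitem[Fal]{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[GR]{GR} B.~Grechuk and A.~Ratcliffe, \emph{On the shortest open cubic equations}, arXiv:2603.29831.

\bibitem[Mat]{Mat} Yu.~V. Matijasevi\v{c}, \emph{The Diophantineness of enumerable sets}, Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem[OAI]{OAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, 2026.

\bibitem[PN]{PN} M.~Prunescu and R.~Negulescu, \emph{Ten existential witnesses for the integers in the rationals}, arXiv:2612.50279.

\bibitem[Poo]{Poo} B.~Poonen, \emph{Hilbert's tenth problem and Mazur's conjecture for large subrings of $\Q$}, J. Amer. Math. Soc. \textbf{16} (2003), 981--990.

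\bibitem[PS]{PS} B.~Poonen and A.~Shlapentokh, \emph{Diophantine definability of infinite discrete nonarchimedean sets and Diophantine models over large subrings of number fields}, J. Reine Angew. Math. \textbf{588} (2005), 27--47.

\bibitem[Ser]{Serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[Sie]{Sie} W.~Sierpi\'nski, \emph{Sur un probl\`eme concernant les nombres $k\cdot2^n+1$}, Elem. Math. \textbf{15} (1960), 73--74.

\bibitem[Sil1]{AEC} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem[Sil2]{Sil} J.~H. Silverman, \emph{Wieferich's criterion and the $abc$-conjecture}, J. Number Theory \textbf{30} (1988), 226--237.

\bibitem[Sun1]{Sun26} Z.-W. Sun, \emph{$\Z$ is diophantine over $\Q$ with $26$ unknowns}, arXiv:2611.14605.

\bibitem[Sun2]{Sun17} Z.-W. Sun, \emph{$17$ unknowns for Hilbert's tenth problem over $\Q$}, preprint, December 2026, as reported in~\cite{PN}.

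\end{thebibliography}

\end{document}
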